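\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\grad}{\boldsymbol{\nabla}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Int}{\int_{t_0}^{t_f}}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{An Elementary Proof of the Stochastic Least-Action Principle for the
Incompressible Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eyink's theorem that an incompressible backward
stochastic flow makes the mean kinetic action stationary if and only if its
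random velocity field solves the Navier-Stokes equation. The proof uses neither
stochastic integrals nor the theory of stochastic flows. The viscous term comes
from shifting the time variable in an ordinary integral, and the necessity of the
equation is read off from an explicit variation. The action is the only moment
of the velocity assumed to be finite. The same time shift yields the stochastic
Kelvin Theorem of Constantin and Iyer. We also locate the source of
irreversibility and explain the hypotheses by two examples.
\end{abstract}

\section{Introduction}

A variational principle is most useful when one can see where each term of the
resulting equation comes from. For an ideal fluid this is easy: Hamilton's
principle gives the Euler equation after an integration by parts \cite{Arnold66}.
Starting from the stochastic Lagrangian representation of Constantin and Iyer
\cite{ConstantinIyer08}, Eyink \cite{Eyink10} found a viscous counterpart. Fluid
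particles are followed backward in time under a random velocity field and a
common Brownian noise, and the mean action is stationary exactly when the
velocity solves the Navier-Stokes equation almost surely. His derivation, offered
as a formal calculation, is set in Kunita's theory of stochastic flows
\cite{Kunita90}. It linearizes the stochastic equation, integrates by parts for
semimartingales, applies the Stratonovich chain rule to a random field along the
flow, converts the result to Ito form, and discards a martingale. It concludes by
treating the variation as an arbitrary divergence-free field, a step which needs
justification because variations must be adapted.

In this paper we prove the theorem, for random velocities and in both directions,
without that apparatus. The noise is a rigid translation, so it enters the first
variation only through a scalar function of the translation vector, namely the
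overlap of the translated velocity with the variation. One needs only the fact
that the heat operator applied to this function integrates to zero, on average,
along a Brownian path. We obtain this from the substitution $t\mapsto t+h$ and
the independence of increments. For the converse we write down a variation for
which $\delta S$ is minus the integral of a nonnegative quantity, which vanishes
only if the equation holds.

Stochastic action principles for viscous fluids go back to
\cite{InoueFunaki79,NYZ81} and have been developed in
\cite{Gomes05,CiprianoCruzeiro07,ArnaudonCruzeiro12,CCR15,Cruzeiro18,MazzucatoPan25}.
The shortest comparable proof that we know is Cruzeiro's
\cite[Section 2]{Cruzeiro18}. It rests on Ito's formula and the Ito product rule.
Like \cite{ArnaudonCruzeiro12}, it treats deterministic velocities and variations
which alter the noise, so it concerns a different problem from Eyink's. Several
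of our ingredients are known. Subtracting additive noise to obtain an ordinary
differential equation is standard (see e.g.\ \cite[Section 2.3]{MazzucatoPan25}),
and Brownian perturbations of ideal flows were used in
\cite{InoueFunaki79,Gliklikh09}. Lemma 1 below is a form of Dynkin's formula, and
its proof borrows the difference quotients of Nelson \cite{Nelson67} and of Russo
and Vallois \cite{RussoVallois07}. Our contribution is the reduction of the
theorem to this scalar lemma, together with the explicit variation.

\section{The Action Principle}

The flow domain is the torus $\mathbb{T}^d$ or the space $\mathbb{R}^d$, with
$L^2$ product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\V$ be the
space of divergence-free vector fields that belong to every Sobolev space $H^m$.
A time-dependent field in $\V$ is called {\it smooth} if it is a $C^1$ function
of $t\in[t_0,t_f]$ in each $H^m$. For a random field this is required realization
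by realization, with no uniform bounds.

Let $\bW$ be a $d$-dimensional Brownian motion, backward in time, with respect to
complete $\sigma$-fields $\F_t$ which grow as $t$ decreases. (These are written
$\F_t^{t_f}$ in \cite{Eyink10}.) Put $\bB_t=\sqrt{2\nu}\,(\bW(t)-\bW(t_f))$ with
$\nu>0$. Thus $\bB_t$ is $\F_t$-measurable, and for $h>0$ the increment
$\bB_{t-h}-\bB_t$ is independent of $\F_t$, with law given by the kernel of
$e^{\nu h\Delta}$. A process is {\it adapted} if its value at time $t$ is
$\F_t$-measurable. An adapted velocity $\bu(t)\in\V$, continuous in time,
generates the backward flow
\begin{equation}
\bx(\ba,t)=\ba+\bB_t-\int_t^{t_f}\bu(\bx(\ba,s),s)\,ds. \label{sde}
\end{equation}
In terms of $\by=\bx-\bB_t$ this is an ordinary differential equation,
\[
\dot\by=\bv(\by,t),\qquad \by(\ba,t_f)=\ba,\qquad \bv(\br,t)=\bu(\br+\bB_t,t).
\]
Hence $\by$ is an adapted $C^1$ path of volume-preserving diffeomorphisms. The
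action is
\begin{equation}
S[\bx]=\E A,\qquad
A=\frac12\Int\|\bu\|^2\,dt=\frac12\Int\|\dot\by\|^2\,dt. \label{action}
\end{equation}

The {\it variational problem} (VP) asks for a stationary point of $S$ among flows
of the form (\ref{sde}) with a prescribed random map $\bx(\cdot,t_0)$. Competing
flows share the same noise. A variation $\delta\bx=\delta\by$ is therefore
adapted, is $C^1$ in time, vanishes at both ends, and preserves volume to first
order. In other words,
\[
\delta\bx(\ba,t)=\bet(\by(\ba,t),t),
\]
where $\bet(t)\in\V$ is smooth and adapted and $\bet(t_0)=\bet(t_f)=0$. Every
such $\bet$ occurs: for each $t$, compose $\by(\cdot,t)$ with the
time-$\varepsilon$ flow of the field $\bet(\cdot,t)$. The first variation is
$\delta S=\E\,\delta A$, where
$\delta A=\Int\langle\dot\by,\delta\dot\by\rangle\,dt$.

The size of the variations is left unspecified in \cite{Eyink10}, but some
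restriction is needed for the theorem to be true (see Section 4). We require
\begin{equation}
\E\Int\min\big\{\|\grad\bu\|\,\|\bet\|,\ \|\bu\|\,\|\grad\bet\|\big\}^2\,dt
<\infty. \label{size}
\end{equation}
The first entry of the minimum is the natural bound for the martingale discarded
in \cite{Eyink10}. The second admits every variation with bounded
$\|\grad\bet\|$ as soon as $S<\infty$. A flow of finite action {\it solves the VP}
if it has the prescribed end values and $\delta S=0$ for every variation which
obeys (\ref{size}) and for which $\delta A$ is integrable.

\begin{Prop}[Eyink]
Let $\bx$ be a flow (\ref{sde}) with the prescribed end values, finite action,
and smooth adapted velocity $\bu$. Then $\bx$ solves the VP if and only if,
almost surely, there is a pressure $p$ such that
\begin{equation}
\partial_t\bu+(\bu\cdot\grad)\bu=-\grad p+\nu\Delta\bu,
\qquad t_0\le t\le t_f. \label{NS}
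\end{equation}
\end{Prop}

The probabilistic part of the proof is the following fact about scalar functions.

\begin{Lem}
Let $F(\bb,t)$, $\bb\in\mathbb{R}^d$, be an adapted random function that vanishes
at $t=t_0$ and $t=t_f$. Suppose that $F$, $\partial_tF$, $\grad F$ and
$\grad^2F$ are continuous and bounded in each realization, and that
$L(t)=\sup_{\bb}|\grad F(\bb,t)|$ satisfies $\Lambda=\E\Int L^2\,dt<\infty$. Then
\[
Z=\Int(\partial_tF-\nu\Delta F)(\bB_t,t)\,dt
\]
satisfies $\E Z=0$ and $\E Z^2\le4\nu d\,\Lambda$.
\end{Lem}

\noindent{\it Proof:} For small $h>0$ let
\[
D(t)=F(\bB_{t-h},t)-(e^{\nu h\Delta}F)(\bB_t,t),\qquad
Z_h=\frac1h\int_{t_0+h}^{t_f}D(t)\,dt.
\]
Replace $t$ by $t+h$ in the integral of the first term. Since $F=O(h)$ within
time $h$ of either end, in each realization
\[
Z_h=\int_{t_0}^{t_f-h}\frac{F(\bB_t,t+h)-(e^{\nu h\Delta}F)(\bB_t,t)}{h}\,dt+O(h),
\]
and this tends to $Z$ as $h\to0$ by bounded convergence.

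The second term of $D(t)$ is the average of the first over the increment
$\bB_{t-h}-\bB_t$, which is independent of $\F_t$ and has mean square $2\nu d\,h$.
Thus $\E D(t)^2\le2\nu d\,h\,\E L(t)^2$ and $\E[D(t)|\F_t]=0$ for almost every
$t$. As $D(t)$ is $\F_{t-h}$-measurable, it is orthogonal to $D(s)$ for
$s\le t-h$. Using $2D(s)D(t)\le D(s)^2+D(t)^2$ when $|t-s|<h$, we obtain
\[
\E Z_h=0,\qquad
\E Z_h^2\le\frac2h\int_{t_0+h}^{t_f}\E D(t)^2\,dt\le4\nu d\,\Lambda.
\]
The bound passes to the limit by Fatou's lemma. It also makes the $Z_h$ uniformly
integrable, so $\E Z=0$. $\Box$

\medskip

\noindent{\it Proof of Proposition 1:} Write
\[
\bR(\br,t)=[\partial_t\bu+(\bu\cdot\grad)\bu-\nu\Delta\bu](\br+\bB_t,t).
\]
By the Helmholtz decomposition, (\ref{NS}) says that $\bR(t)$ is orthogonal to
$\V$ for all $t$. Since $\by$ preserves volume and $\grad\cdot\bv=0$,
\begin{equation}
\delta A=\Int\langle\bv,\partial_t\bet+(\bv\cdot\grad)\bet\rangle\,dt
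=\Int\big[\langle\bv,\partial_t\bet\rangle
-\langle(\bv\cdot\grad)\bv,\bet\rangle\big]\,dt. \label{euler}
\end{equation}
Apply Lemma 1 to the overlap
\[
F(\bb,t)=\langle\bu(\cdot+\bb,t),\bet(t)\rangle.
\]
Its hypotheses hold by the Cauchy-Schwarz inequality and (\ref{size}), because a
derivative in $\bb$ can be placed on either factor. By the product rule,
$(\partial_tF-\nu\Delta F)(\bB_t,t)$ is the last integrand in (\ref{euler}) plus
$\langle\bR,\bet\rangle$. Therefore
\begin{equation}
\delta A=Z-\Int\langle\bR,\bet\rangle\,dt,\qquad \E Z=0. \label{var}
\end{equation}
If (\ref{NS}) holds, then $\delta A=Z$ and $\delta S=0$.

Conversely, let $\bx$ solve the VP. Fix $\bw\in\V$ and take
\begin{equation}
\bet(t)=(t-t_0)\,\sin(I(t))\,\bw,\qquad
I(t)=\int_t^{t_f}\langle\bR(s),\bw\rangle\,ds. \label{test}
\end{equation}
This field is smooth and adapted and vanishes at both ends. It obeys (\ref{size})
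because $\|\grad\bet\|\le(t_f-t_0)\|\grad\bw\|$. Here
$\langle\bR,\bet\rangle=-(t-t_0)\frac{d}{dt}(1-\cos I)$, so by an integration by
parts the integral in (\ref{var}) equals the bounded quantity
$\Int(1-\cos I)\,dt$. Hence $\delta A$ is integrable and
\[
0=\delta S=-\E\Int(1-\cos I)\,dt.
\]
As $I$ is continuous and $I(t_f)=0$, almost surely $I\equiv0$, that is,
$\langle\bR(t),\bw\rangle=0$ for all $t$. Letting $\bw$ run over a countable
$L^2$-dense subset of $\V$ gives (\ref{NS}). $\Box$

\bigskip

This completes the proof for the infinitesimal variations used in \cite{Eyink10}.
One might prefer a formulation of the VP that allows only curves of flows along
which $S$ is finite and differentiable. The variation (\ref{test}) need not
generate such a curve, since we have assumed no moments of $\bR$. The solutions
are nevertheless the same. Call a variation {\it elementary} if
$\bet=\phi(t)\bw$ and $\phi=1_G\,\psi(t)$, where $\bw\in\V$, $G\in\F_\tau$ and
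$\psi\in C_c^\infty(t_0,\tau)$ for some $\tau<t_f$. If $\Phi_\sigma$ is the flow
of $\bw$, the varied path $\by_\varepsilon=\Phi_{\varepsilon\phi}\circ\by$ has
velocity
\[
\dot\by_\varepsilon=(\dot\by\cdot\grad)\Phi_{\varepsilon\phi}(\by)
+\varepsilon\dot\phi\,\bw(\by_\varepsilon).
\]
For $|\varepsilon|\le1$, this field and its $\varepsilon$-derivative have norm at
most $C(1+\|\bu\|)$ with $C$ deterministic. By dominated convergence, $S$ is
finite along the curve and has derivative $\delta S$ at $\varepsilon=0$.

\begin{Prop}
Under the hypotheses of Proposition 1, if $\delta S=0$ for all elementary
variations, then (\ref{NS}) holds almost surely.
\end{Prop}

\noindent{\it Proof:} We use the familiar duality between adapted variations and
martingales (compare \cite[Section 1.2]{LassalleCruzeiro15}). Fix $\bw$, define
$I$ as in (\ref{test}), and put
\[
M(t)=\langle\bv(t),\bw\rangle
+\int_t^{t_f}\langle\bv,(\bv\cdot\grad)\bw\rangle\,ds.
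\]
This process is continuous and adapted, and $\E\Int|M|\,dt<\infty$ because
$S<\infty$. For $\bet=\phi\bw$, equations (\ref{euler}) and (\ref{var}) give
\[
\delta A=\Int M\dot\phi\,dt,\qquad Z=\Int(M+I)\dot\phi\,dt.
\]
Take $t_0<s<\tau<t_f$ and $G\in\F_\tau$. Let $\psi$ be the indicator of
$[s,\tau]$, smoothed by a one-sided mollifier so that its support lies in
$(t_0,\tau)$, and let the width of the mollifier tend to zero. By Lemma 1 the
variables $Z$ have mean zero and remain bounded in $L^2$. So the increment of
$M+I$ between $\tau$ and $s$ is integrable and has mean zero given $\F_\tau$.

In the same limit, $\delta S=0$ gives $\E[M(s)|\F_\tau]=M(\tau)$ whenever $s$ and
$\tau$ are Lebesgue points of the $L^1(P)$-valued function $M$. The conditional
expectations of a fixed $M(s)$ are uniformly integrable, and $M$ has continuous
paths. Approximating other times from below by Lebesgue points therefore shows
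that $M$ is a backward martingale on $(t_0,t_f)$. Consequently $I(t)-I(\tau)$,
$t_0<t\le\tau$, is a backward martingale with $C^1$ paths. A continuous martingale
of finite variation is constant \cite[Proposition IV.1.2]{RevuzYor99}. Thus
$I\equiv0$, and we conclude as before. $\Box$

\section{The Stochastic Kelvin Theorem}

Lemma 1 also yields the circulation theorem of \cite{ConstantinIyer08}, which
Eyink traced to particle-relabelling symmetry. Another martingale proof is given
in \cite{Rezakhanlou16}. Let $\bx_{t',t}$ denote the flow (\ref{sde}) with $t'$
in place of $t_f$.

\begin{Prop}[Constantin and Iyer]
A smooth deterministic field $\bu(t)\in\V$ solves (\ref{NS}) if and only if
\begin{equation}
\oint_C\bu(\br,t')\cdot d\br=\E\oint_{\bx_{t',t}(C)}\bu(\br,t)\cdot d\br
\label{kelvin}
\end{equation}
for every closed rectifiable loop $C$ and all $t_0\le t<t'\le t_f$.
\end{Prop}

\noindent{\it Proof:} Use the notation of Section 2 on the interval $[t_0,t']$
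and let
\[
\Gamma(\bb,t)=\oint_{\ba\in C}\bu(\by(\ba,t)+\bb,t)\cdot d\by(\ba,t).
\]
Gronwall's inequality bounds $\grad_a\by$ by a deterministic constant, so the same
is true of $\Gamma$ and of the derivatives that occur in Lemma 1. At $\bb=\bB_t$,
the time derivative of the line element contributes
$\oint\dot\by\cdot d\dot\by=0$. Hence
$(\partial_t\Gamma-\nu\Delta\Gamma)(\bB_t,t)=\oint_{\by(C,t)}\bR\cdot d\br$.
Applying Lemma 1 to $\psi(t)\Gamma(\bb,t)$ for all $\psi\in C_c^\infty(t_0,t')$
gives
\[
\frac{d}{dt}\,\E\oint_{\bx_{t',t}(C)}\bu\cdot d\br
=\E\oint_{\by(C,t)}\bR\cdot d\br,
\]
where both expectations are continuous in $t$. If $\bR$ is a gradient, then
(\ref{kelvin}) follows. If (\ref{kelvin}) holds, then letting $t\uparrow t'$ shows
that $\bR(t')$ has zero circulation on every loop and is thus a gradient. This
gives (\ref{NS}) at each $t'>t_0$, and at $t_0$ by continuity. $\Box$

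\section{Irreversibility and the Role of the Hypotheses}

The sign of the viscosity is decided in Lemma 1, where it is the {\it earlier}
increment $\bB_{t-h}-\bB_t$ that is independent of $F(\cdot,t)$. For
forward-adapted flows the shift runs the other way and produces
$\partial_t+\nu\Delta$. This accounts for the negative viscosity found in
\cite{Eyink10} for the anti-causal problem. When $\nu=0$ one has $Z=0$, and
(\ref{var}) is the classical first variation for an ideal fluid.

We have made explicit two conditions that are used tacitly in \cite{Eyink10}.
Neither can simply be dropped. Both examples below are on
$\mathbb{T}^2=(\mathbb{R}/2\pi\mathbb{Z})^2$.

First, the stationary velocity must be differentiable in time, and not merely
continuous. Let $\bv=(0,\sin r_1)$ and $\bu(\br,t)=\bv(\br-\bB_t)$. By
(\ref{euler}), $\delta A=0$ for every variation. But $(\bu\cdot\grad)\bu=0$, so
(\ref{NS}) would reduce to $\partial_t\bu=-\nu\bu$, whereas $\|\bu\|$ is a nonzero
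constant.

Second, the variations must be limited in size. Take the Navier-Stokes solution
$\bu=e^{-\nu t}(0,\sin r_1)$ and let $\bet=\phi(t)(0,\cos r_1)$. Then
$\delta A=\Int M\dot\phi\,dt$ with the backward martingale
$M(t)=2\pi^2e^{-\nu t}\sin B^1_t$. After an integration by parts, $\delta A$ is
the Ito integral of $\phi$ against $M$, taken from $t_f$ down to $t_0$. Begin with
$\phi=(t_f-t)/(t-t_0)$. The quadratic variation of the integral then diverges as
$t\downarrow t_0$, because $\cos B^1_{t_0}\ne0$ almost surely. The integral
therefore reaches the value $1$ at a stopping time $\tau>t_0$. Below $\tau$,
switch $\phi$ off smoothly, over an $\F_\tau$-measurable interval so short that
$\int_{t_0}^\tau\phi^2\,dt\le1$. The rest of the integral has mean zero, so this
smooth adapted variation, which violates (\ref{size}), has $\delta S=1$.

\section{Final Remarks}

The proof depends on the noise being a rigid translation of a domain without
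boundary, as it is in \cite{Eyink10}. It does not cover the spatially varying
noises of \cite{CiprianoCruzeiro07,ArnaudonCruzeiro12}. Like the original theorem,
Proposition 1 characterizes the stationary flows, and makes no assertion about
their existence for a prescribed end map or about their minimality. For the
second question, formula (\ref{action}) may be a convenient starting point, since
it expresses $S$ as the mean ideal-fluid action of the adapted path $\by$.

\end{document}
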